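\documentclass{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1\,|\,#2\rangle}

\title{Sharp Representer Theorems for Vector-Valued\\ Neural Networks and Operators}
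\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shallow networks with vector outputs solve regularized learning problems in integral vector-valued reproducing kernel Banach spaces (vv-RKBS). For $N$ samples and $d$ measurements per sample, Dummer, Heeringa and Iglesias proved that $Nd$ neurons suffice, and asked what would reduce this number to $N$. We determine the optimal number for every output norm. It is an invariant of the normed space $E$ spanned by the measurements, and for $N\ge d$ it equals $Nd-\dim\Iso(E)$, where $\Iso(E)$ is the group of linear isometries. No output norm guarantees $N$ neurons unless $N=1$ or $d=1$, and Hilbert norms are the only ones that achieve the smallest count. For ReLU networks with weight decay, we show that the worst-case width is exactly $Nr-r(r-1)/2$ with $r=\min\{N,d\}$. Our representer theorem needs neither a convex loss nor finitely many measurements. For operators with fully observed outputs in $L^p$, $1<p<\infty$, we prove that a solution of finite width always exists if and only if the conjugate exponent $q$ is an even integer, in which case the optimal width is $\binom{N+q-1}{q}$.
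\end{abstract}
{\renewcommand{\thefootnote}{}\footnotetext{2020 Mathematics Subject Classification (MSC): 46E15, 68T07, 46B04, 46B28, 46G10}}

\section{Introduction}
How wide must a neural network be before further neurons stop improving the regularized training objective? The function space approach to neural networks makes this question precise. One minimizes over a Banach space that contains networks of all widths, and a representer theorem bounds the width of some minimizer. For scalar outputs and $N$ samples, $N$ neurons suffice \cite{bach,parhi,bartolucci23}. This is an instance of a general principle for convex regularization \cite{fisher,boyer,bredies}.

For outputs in a Banach space $\U$, the relevant space is the integral vv-RKBS of Bartolucci et al.\ \cite{bartolucci24}. Its elements are the functions
\begin{equation}
 f(x)=\int_\Omega\phi(x,w)\,d\mu(w),
\end{equation}
where $\mu$ is a $\U$-valued measure on the weight space $\Omega$, and its norm comes from the total variation of $\mu$. Such spaces also serve as models for operator learning \cite{dhi,yang}. Dummer, Heeringa and Iglesias \cite{dhi} developed their kernel structure and proved a representer theorem. If each of $N$ outputs is observed through $d$ linear measurements, and the loss is convex, coercive and lower semicontinuous, then some minimizer is a sum of at most $Nd$ neurons $\phi(\cdot,w)u$. They ask what structure would lower this count to $N$, the number familiar from Hilbertian kernel methods. They suggest that group sparsity, which a Euclidean output norm promotes, might do so. They also note that their method is tied to finitely many measurements.

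More is known for Euclidean outputs. Sahiner et al.\ \cite{sahiner} give the bound $Nd+1$ for ReLU networks with weight decay, and Shenouda et al.\ \cite{shenouda} improve it to $\min\{N^2,Nd\}$. The bound $N^2$ also appears in the recent representer theorem of Ongie and Parhi \cite{ongie} for deep networks. A smaller count is implicit in optimal experimental design. For $r$ out of $N$ parameters, some optimal design has at most $Nr-r(r-1)/2$ support points, see Fellman \cite{fellman} and Pukelsheim \cite[Chapter~8]{pukelsheim}, and $A$-optimal design can be rewritten as a group lasso \cite{sagnol}. We therefore do not regard the Euclidean upper bound as new. In the theory of Banach spaces, Pe\l czy\'nski and Tomczak-Jaegermann \cite{ptj} showed that the Carath\'eodory bounds for the length of an optimal nuclear representation, and for the number of contact points in John's decomposition, are attained by suitable spaces. To our knowledge, neither the optimal count for a prescribed general output norm nor the exact worst case for ReLU networks with weight decay has been determined.

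In this work we determine both. The measurements span a subspace $E$ of the predual of $\U$. To this normed space we attach a number $\kappa_N(E)$, defined by linear algebra from the derivative of its norm. We show that $\kappa_N(E)$ neurons always suffice, and that this many can be necessary, already for the ReLU activation and the squared loss. When $d=\dim E\le N$,
\begin{equation}\label{eq:intro}
 \kappa_N(E)=Nd-\dim\Iso(E).
\end{equation}
So each independent continuous symmetry of the norm saves exactly one neuron. The formula is analogous to the count of edges in a minimally rigid framework, and the matrix that defines $\kappa_N(E)$ is a relative of the rigidity matrix in normed spaces \cite{dewar}. We assume neither smoothness nor strict convexity of the norm.

\subsection{Contributions}
The paper proves the following.
\begin{itemize}
\item A representer theorem with $\kappa_N(E)$ neurons holds for every dual output space, for nonconvex losses, and for possibly infinite-dimensional $E$ (Theorem~\ref{thm:rep}). The count is optimal for every $N$ and every $E$ (Theorem~\ref{thm:sharp}).
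\item Formula \eqref{eq:intro} holds, and for $N\ge2$ the inner product spaces are the only minimizers of $\kappa_N$ in each dimension (Theorem~\ref{thm:values}). If $N,d\ge2$, then $\kappa_N(E)\ge2N-1$. Thus no choice of output norm gives the $N$-term theorem asked for in \cite{dhi}. We also compute $\kappa_N$ for the spaces $\ell_q^d$ and $L^q$ (Theorem~\ref{thm:lq}).
\item Standard ReLU networks with weight decay attain the Euclidean bound, for all $N$ and $d$ (Theorem~\ref{thm:relu}).
\item For fully observed outputs in $L^p$ with $1<p<\infty$, a finite-width representer theorem holds exactly for $p=2,\frac43,\frac65,\dots$. For all other $p$ it fails with two samples (Theorem~\ref{thm:Lp}).
\end{itemize}

\subsection{Paper outline}
Section~\ref{sec:setting} recalls the integral vv-RKBS and states the learning problem. Section~\ref{sec:kappa} defines $\kappa_N(E)$, relates it to the pruning of finite sums, and computes it. Section~\ref{sec:rep} proves the representer theorem and its sharpness. Section~\ref{sec:nets} applies the results to networks, operators and hypernetworks. Appendix~\ref{app:notation} lists the notation, and Appendix~\ref{app:proofs} contains two auxiliary results, including the construction behind the lower bound for weight decay.

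\section{Integral vv-RKBS and supervised learning}\label{sec:setting}
All vector spaces are real. We write $\pair{\cdot}{\cdot}$ for duality pairings and $|\cdot|$ for Euclidean norms. Throughout, $\U$ is the dual of a Banach space $\U_*$, and $\Omega$ is a nonempty locally compact Hausdorff space. The regular $\U$-valued Borel measures of finite total variation form the space $\M(\Omega;\U)$.

\begin{definition}[Integral vv-RKBS \cite{bartolucci24,dhi}]
Let $X$ be a set and let $\phi\colon X\times\Omega\to\R$ satisfy $\phi(x,\cdot)\in C_0(\Omega)$ for every $x$. Put $(A\mu)(x)=\int_\Omega\phi(x,w)\,d\mu(w)$ and
\begin{equation}
 \B=\{A\mu\mid\mu\in\M(\Omega;\U)\},\qquad \norm{f}_\B=\inf_{f=A\mu}|\mu|_\U(\Omega).
\end{equation}
The \emph{width} of $f\in\B$ is the least $m$ for which $f=\sum_{k=1}^m\phi(\cdot,w_k)u_k$ with $w_k\in\Omega$ and $u_k\in\U$. It is infinite if no such $m$ exists.
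\end{definition}

The infimum defining $\norm{f}_\B$ is attained. Indeed, $\M(\Omega;\U)\cong C_0(\Omega;\U_*)^*$ isometrically \cite{meziani}, and the measures representing $f$ form a weak-$*$ closed set. As in \cite{dhi}, we call $\B$ a \emph{neural} vv-RKBS if $X$ is compact, $\phi\in C_0(X\times\Omega)$, and $\phi(x,(\omega,b))=\sigma(\omega\cdot x+b)\beta(\omega,b)$ for an activation $\sigma$ and a positive weight $\beta$.

\begin{definition}[Supervised learning problem]
A \emph{measurement space} is a nonzero linear subspace $E\subseteq\U_*$, with the inherited norm. Its measurement operator is the restriction map $M\colon\U\to E^*$. Given $x_1,\dots,x_N\in X$, put
\[
 \Sa f=(Mf(x_1),\dots,Mf(x_N))\in(E^*)^N .
\]
A loss $L\colon(E^*)^N\to\R\cup\{\infty\}$ is \emph{admissible} if it is bounded below, lower semicontinuous for the topology of pointwise convergence on $E$, and finite at some point of $\Sa(\B)$. For such a loss we consider
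\begin{equation}\label{eq:problem}
 \min_{f\in\B}\;L(\Sa f)+\lambda\norm{f}_\B,\qquad\lambda>0 .
\end{equation}
\end{definition}

By the Hahn--Banach theorem, each element of $E^*$ has a preimage under $M$ of the same norm. For $a\in\R^N$ and $u\in E^*$, we write $a\otimes u\in(E^*)^N$ for the tuple whose $n$th entry is $u$ times the $n$th coordinate of $a$. We pair $Y\in(E^*)^N$ with a linear map $\Lambda\in\Lin(\R^N,E)$ by $\pair{Y}{\Lambda}=\sum_n\pair{Y_n}{\Lambda e_n}$. With the feature vector $a(w)=(\phi(x_n,w))_{n=1}^N$, we then have
\begin{equation}
 \Sa(\phi(\cdot,w)u)=a(w)\otimes Mu,\qquad \pair{a\otimes u}{\Lambda}=\pair{u}{\Lambda a}.
\end{equation}

\begin{remark}
The problem in \cite{dhi} is the case $E=\spn\{v_1,\dots,v_d\}$, with a loss that is convex and coercive in the numbers $\pair{f(x_n)}{v_j}$. Such a loss is admissible. The choice $E=\U_*$ describes fully observed outputs. We leave out $\lambda=0$ because it is elementary: at most $N$ vectors $a(w_k)$ form a basis of $\spn a(\Omega)$, so every value of $\Sa$ is attained with width at most $N$.
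\end{remark}

\section{The width number of a normed space}\label{sec:kappa}
This section is independent of $\phi$ and of the loss. We define the invariant $\kappa_N(E)$, show that it is the number of terms to which any finite sum can be pruned, and compute it.

\subsection{Width number definition}
Let $E\neq\{0\}$ be a finite-dimensional normed space. A point $z\in E$ is \emph{smooth} if the norm is differentiable at $z$, and we denote the derivative by $J(z)\in E^*$. It is the unique functional of norm one with $\pair{J(z)}{z}=\norm z$. The smooth points form a Borel set of full Lebesgue measure, on which $J$ is continuous \cite[Section~25]{rockafellar}.

\begin{definition}[Width number]
For $\Lambda\in\Lin(\R^N,E)$, let
\begin{equation}
 V(\Lambda)=\spn\{a\otimes J(\Lambda a)\mid a\in\R^N,\ \Lambda a\text{ smooth}\},\qquad
 \kappa_N(E)=\max_\Lambda\,\dim V(\Lambda).
\end{equation}
If $E$ is infinite-dimensional, $\kappa_N(E)$ is the supremum of $\kappa_N(E_0)$ over its nonzero finite-dimensional subspaces $E_0$.
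\end{definition}

Since $V(\Lambda)\subseteq(E^*)^N$, we always have $\kappa_N(E)\le N\dim E$. The tensor $a\otimes J(\Lambda a)$ is the derivative of $\norm{\Lambda a}$ with respect to $\Lambda$. So $\kappa_N(E)$ counts the degrees of freedom in the family of seminorms $a\mapsto\norm{\Lambda a}$ on $\R^N$.

\subsection{Pruning finite sums}
\begin{theorem}[Optimal pruning]\label{thm:prune}
Let $E\ne\{0\}$ be finite-dimensional. Then $\kappa_N(E)$ is the smallest integer $\kappa$ with the following property. For all $K$, all $a_1,\dots,a_K\in\R^N$ and all $u_1,\dots,u_K\in E^*$, there are $u_1',\dots,u_K'\in E^*$, at most $\kappa$ of them nonzero, such that
\begin{equation}\label{eq:prune}
 \sum_k a_k\otimes u_k'=\sum_k a_k\otimes u_k,\qquad\sum_k\norm{u'_k}\le\sum_k\norm{u_k}.
\end{equation}
\end{theorem}

For a smooth norm, the upper bound follows from duality and Carath\'eodory's theorem, because all terms of an optimal sum lie in one space $V(\Lambda)$. In general, the dual solution may lie where the norm has no derivative. We handle this by varying the prices of the terms and using a fixed point argument.

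\begin{proof}
\textbf{No smaller number works.}
Let $K=\kappa_N(E)$. Choose $\Lambda$ and $a_1,\dots,a_K$ such that the $\Lambda a_k$ are smooth unit vectors and the tensors $a_k\otimes u_k$, with $u_k=J(\Lambda a_k)$, are linearly independent. If \eqref{eq:prune} holds, pairing with $\Lambda$ gives
\[
 K=\sum_k\pair{u'_k}{\Lambda a_k}\le\sum_k\norm{u'_k}\le K .
\]
Hence $u_k'=\norm{u'_k}u_k$ for every $k$. Linear independence forces $\norm{u_k'}=1$, so no term vanishes.

\textbf{Reduction to a minimal sum.}
Now let $Y=\sum_ka_k\otimes u_k$ be any finite sum. Among all coefficients that represent $Y$ with the least sum of norms, choose some with the fewest nonzero entries, and discard the unused indices. Say $a_1,\dots,a_m$ remain. We must show $m\le\kappa_N(E)$, and may assume $m\ge1$. All remaining $a_k$ are nonzero, and no minimizer of
\begin{equation}\label{eq:P}
 \min_{u\in(E^*)^m}\ \sum_{k=1}^m\norm{u_k}\quad\text{subject to}\quad Tu\coloneqq\sum_{k=1}^ma_k\otimes u_k=Y
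\end{equation}
has a zero entry. Let $p$ be the minimal value.

\textbf{Varying the prices.}
Fix an inner product on $(E^*)^N$. For $0<\eps<\frac12$ and $t\in Q_\eps=[1-\eps,1+\eps]^m$, consider the coercive convex problem
\begin{equation}\label{eq:Pt}
 \min_{u\in(E^*)^m}\ \frac1{2\eps}|Y-Tu|^2+\sum_{k=1}^mt_k\norm{u_k}.
\end{equation}
Its value is at most $(1+\eps)p$. Consequently, any sequence of minimizers with $\eps\to0$ is bounded, and its limit points solve \eqref{eq:P}. We can therefore fix $\eps$ so small that, for all $t\in Q_\eps$, no minimizer of \eqref{eq:Pt} has a zero entry.

By strict convexity of $|\cdot|^2$, the residual $R(t)=Y-Tu$ is the same for all minimizers. It is continuous in $t$, since the minimizers are uniformly bounded and limits of minimizers are minimizers. Define $\Lambda(t)\in\Lin(\R^N,E)$ by $\pair{Y'}{\Lambda(t)}=\eps^{-1}\,Y'\cdot R(t)$ for all $Y'\in(E^*)^N$. Optimality in $u_k$ says that $\Lambda(t)a_k/t_k$ is a subgradient of the norm of $E^*$ at $u_k\ne0$. It thus has norm one. In other words,
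\begin{equation}\label{eq:rightinverse}
 \Psi(\Lambda(t))=t\quad\text{for }t\in Q_\eps,\qquad\text{where }\Psi(\Lambda)=(\norm{\Lambda a_k})_{k=1}^m .
\end{equation}

\textbf{Moving to smooth points.}
The map $\Psi$ is Lipschitz. By \eqref{eq:rightinverse} and the Weierstrass theorem, there are a polynomial map $P\colon\R^m\to\Lin(\R^N,E)$ and an open ball $O$ around $0$ in $\Lin(\R^N,E)$ with
\begin{equation}\label{eq:nearid}
 \norm{\Psi(P(t)+\Delta)-t}_\infty\le\eps/2\qquad\text{for all }t\in Q_\eps,\ \Delta\in O.
\end{equation}
Let $\mathcal N$ be the set of $\Lambda$ for which some $\Lambda a_k$ is not smooth. It is a Borel null set, because each map $\Lambda\mapsto\Lambda a_k$ is linear and onto $E$. By Fubini's theorem, we can fix $\Delta\in O$ such that $P(t)+\Delta\notin\mathcal N$ for almost every $t\in Q_\eps$. Put $H(t)=\Psi(P(t)+\Delta)$.

For $s\in Q_{\eps/2}$, the continuous map $t\mapsto s+t-H(t)$ sends $Q_\eps$ into itself, by \eqref{eq:nearid}. Brouwer's theorem gives a point $t$ with $H(t)=s$. Hence $H(Q_\eps)\supseteq Q_{\eps/2}$, and the area formula for Lipschitz maps yields $\int_{Q_\eps}|\det DH|>0$. So there is a point $t$ with $\det DH(t)\ne0$ and $\Lambda\coloneqq P(t)+\Delta\notin\mathcal N$. The map $\Psi$ is differentiable at $\Lambda$, and by the chain rule $D\Psi(\Lambda)$ has rank $m$. Its rows are the tensors $a_k\otimes J(\Lambda a_k)$. Therefore $m\le\dim V(\Lambda)\le\kappa_N(E)$.
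\end{proof}

\begin{remark}[Monotonicity]\label{rem:mono}
If $E_0\subseteq E$, then $\kappa_N(E_0)\le\kappa_N(E)$. In finite dimensions, extend coefficients from $E_0$ to $E$ without changing their norms, prune in $E^*$, and restrict to $E_0$. The general case then follows from the definition.
\end{remark}

\subsection{Width number properties}
For finite-dimensional $E$, the linear isometries form a compact Lie group $\Iso(E)$. For $1\le d\le\infty$, we set
\begin{equation}\label{eq:h}
 h(N,d)=Nr-\frac{r(r-1)}2=N+(N-1)+\dots+(N-r+1),\qquad r=\min\{N,d\}.
\end{equation}
The computations below use the annihilator of $V(\Lambda)$, which is
\begin{equation}\label{eq:ann}
 V(\Lambda)^\perp=\{B\in\Lin(\R^N,E)\mid\pair{J(\Lambda a)}{Ba}=0\text{ whenever }\Lambda a\text{ is smooth}\}.
\end{equation}

\begin{theorem}[Width number and isometries]\label{thm:values}
Let $E$ be a normed space of dimension $1\le d\le\infty$.
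\begin{enumerate}
\item If $d\le N$, then $\kappa_N(E)=Nd-\dim\Iso(E)$.
\item We have $\kappa_N(E)\ge h(N,d)$. For $N\ge2$, equality holds if and only if $E$ is an inner product space.
\item We have $\kappa_N(E)\le N$ if and only if $N=1$ or $d=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(1)} Take $\Lambda$ and vectors $a_k$ that give $\kappa_N(E)$ independent tensors $a_k\otimes J(\Lambda a_k)$. Almost every $\Lambda'$ is surjective and makes all $\Lambda'a_k$ smooth. If such a $\Lambda'$ is close to $\Lambda$, the tensors remain independent, by continuity of $J$. So it suffices to compute $\dim V(\Lambda)$ for surjective $\Lambda$.

Let $B\in V(\Lambda)^\perp$ and $b\in\ker\Lambda$. Applying \eqref{eq:ann} to $a$ and $a+b$ gives $\pair{J(z)}{Bb}=0$ for all smooth $z$. Since $\pair{J(z)}{Bb}\ge\norm z-\norm{z-Bb}$ and the smooth points are dense, we get $Bb=0$. Thus $B=T\Lambda$ for a unique $T\in\Lin(E,E)$. Conversely, $T\Lambda$ belongs to $V(\Lambda)^\perp$ exactly when $\pair{J(z)}{Tz}=0$ for all smooth $z$. By Lemma~\ref{lem:lie}, these $T$ form the Lie algebra of $\Iso(E)$. Hence $\dim V(\Lambda)^\perp=\dim\Iso(E)$.

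\textbf{(2)} Let $E_0\subseteq E$ have dimension $r=\min\{N,d\}$. By (1) and Remark~\ref{rem:mono},
\[
 \kappa_N(E)\ge Nr-\dim\Iso(E_0).
\]
The compact group $\Iso(E_0)$ preserves an inner product, so it is a closed subgroup of a copy of $O(r)$. Its dimension is therefore at most $r(r-1)/2$. If equality holds, it contains $SO(r)$, and the norm of $E_0$ is Euclidean. If $N\ge2$ and $E$ is not an inner product space, we can choose $E_0$ to contain two vectors that violate the parallelogram law. Then $\kappa_N(E)>h(N,d)$.

Now let $E$ be an inner product space. For $d\le N$, equality follows from (1). For $d>N$, identify each finite-dimensional subspace with its dual. Then $V(\Lambda)$ is spanned by the tensors $a\otimes\Lambda a$, which are the images of the symmetric tensors $a\otimes a$ under one linear map. Hence $\dim V(\Lambda)\le N(N+1)/2=h(N,d)$.

\textbf{(3)} If $N=1$, each $V(\Lambda)$ has dimension at most one. If $d=1$, then $\kappa_N(E)=N$ by (1). Otherwise $r\ge2$, and (2) gives $\kappa_N(E)\ge2N-1>N$.
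\end{proof}

When $N<d$, the width number is no longer determined by the isometry group, as the following examples show. We use the Alexander--Hirschowitz theorem \cite{ah,brambilla} in this form. Let $q\ge3$, and let $\ell_1,\dots,\ell_d$ be generic linear forms in $N$ variables. As $b_1,\dots,b_d$ range over all linear forms, the forms $\sum_j\ell_j^{q-1}b_j$ fill a space of dimension $\min\{Nd,\binom{N+q-1}q\}$. The only exceptions are $(q,N,d)=(3,5,7)$, $(4,3,5)$, $(4,4,9)$ and $(4,5,14)$, where the dimension is smaller by one. The generic dimension is the maximal one, and it is the same over $\R$ and over $\mathbb C$.

\begin{theorem}[Width numbers of $\ell_q^d$ and $L^q$]\label{thm:lq}
Let $N\ge2$, $1\le d<\infty$ and $1\le q\le\infty$, and write $L^q=L^q(0,2\pi)$.
\begin{enumerate}
\item If $q$ is not an even integer, then $\kappa_N(\ell_q^d)=Nd$ and $\kappa_N(L^q)=\infty$.
\item If $q$ is an even integer, then $\kappa_N(L^q)=\binom{N+q-1}q$. If moreover $q\ge4$, then
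\[
 \kappa_N(\ell_q^d)=\min\Big\{Nd,\binom{N+q-1}q\Big\},
\]
except for $q=4$ and $(N,d)=(3,5),(4,9),(5,14)$, where the values are $14$, $34$ and $69$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(1)} Let the rows $\ell_1,\dots,\ell_d$ of $\Lambda$ be pairwise nonparallel Euclidean unit vectors, and let $B\in V(\Lambda)^\perp$ have rows $b_j$. We show that $B=0$. If $q=\infty$, then $J(\Lambda a)=e_j$ for all $a$ near $\ell_j$, so $b_j=0$. If $q<\infty$, then
\begin{equation}\label{eq:lq}
 \sum_{j=1}^d\sgn(\ell_j\cdot a)\,|\ell_j\cdot a|^{q-1}\,(b_j\cdot a)=0
\end{equation}
for all $a$ outside the hyperplanes $\ell_j^\perp$. Fix $j$, a point $a_0$ that lies on $\ell_j^\perp$ and on none of the other hyperplanes, and a vector $v$ with $\ell_j\cdot v=1$. Along the line $a=a_0+sv$, all terms except the $j$th are analytic near $s=0$. Hence
\[
 (b_j\cdot a_0)\sgn(s)|s|^{q-1}+(b_j\cdot v)|s|^q
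\]
agrees with an analytic function for small $s\neq0$. As $q$ is not an even integer, neither $\sgn(s)|s|^{q-1}$ nor $|s|^q$ is a monomial. Comparing leading terms gives first $b_j\cdot a_0=0$ and then $b_j\cdot v=0$. The admissible vectors $v$ span $\R^N$, so $b_j=0$. Finally, $L^q$ contains every $\ell_q^d$ isometrically.

\textbf{(2)} In a finite-dimensional subspace of $L^q$, every nonzero point is smooth. The space $V(\Lambda)^\perp$ is the kernel of the linear map that sends $B$ to the form $a\mapsto\int(\Lambda a)^{q-1}Ba$ of degree $q$. So $\dim V(\Lambda)$ is the rank of this map, which is at most $\binom{N+q-1}q$. For $\ell_q^d$ the map is $B\mapsto\sum_j\ell_j^{q-1}b_j$, and the Alexander--Hirschowitz theorem gives its maximal rank when $q\ge4$. Letting $d\to\infty$ gives the value for $L^q$. The case $q=2$ is part of Theorem~\ref{thm:values}.
\end{proof}

\section{Representer theorem}\label{sec:rep}
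We now return to problem \eqref{eq:problem}. We first bound the width of a solution by $\kappa_N(E)$, and then construct problems for which the bound is attained.

\subsection{Existence of narrow solutions}
\begin{theorem}[Representer theorem]\label{thm:rep}
Let $\B$ be an integral vv-RKBS, $E$ a measurement space with $\kappa=\kappa_N(E)<\infty$, and $L$ an admissible loss. Then \eqref{eq:problem} has a solution of the form
\begin{equation}
 f^\dagger=\sum_{k=1}^{\kappa}\phi(\cdot,w_k)u_k,\qquad \norm{f^\dagger}_\B=\sum_{k=1}^\kappa\norm{u_k}_\U,
\end{equation}
with $w_k\in\Omega$ and $u_k\in\U$. In particular, if $d=\dim E\le N$, then $Nd-\dim\Iso(E)$ neurons suffice.
\end{theorem}

\begin{proof}
The set $D=a(\Omega)\cup\{0\}\subseteq\R^N$ is compact, because $a$ is continuous and vanishes at infinity. Give $\U$ the weak-$*$ topology and $(E^*)^N$ the topology of pointwise convergence on $E$. For $\rho\ge0$, the set
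\[
 K_\rho=\Big\{(a_k,u_k)_{k=1}^\kappa\in(D\times\U)^\kappa\ \Big|\ \sum_k\norm{u_k}_\U\le\rho\Big\}
\]
is compact. Its image $C_\rho$ under the continuous map $(a_k,u_k)_k\mapsto\sum_ka_k\otimes Mu_k$ is therefore closed.

\textbf{Finite sums lie in $C_\rho$.}
Let $Y=\sum_{j=1}^Ka_j\otimes Mu_j$, with $K$ arbitrary, $a_j\in D$ and $\sum_j\norm{u_j}_\U\le\rho$. Let $E_0\subseteq E$ be a nonzero finite-dimensional subspace. Restrict the $u_j$ to $E_0$, prune the sum to at most $\kappa_N(E_0)\le\kappa$ terms by Theorem~\ref{thm:prune}, and extend the new coefficients to $\U_*$ with the same norms. This gives an element of $C_\rho$ that agrees with $Y$ on $E_0$. Since $E_0$ is arbitrary and $C_\rho$ is closed, $Y\in C_\rho$.

\textbf{All measurements lie in $C_\rho$.}
Let $f=A\mu$ with $|\mu|_\U(\Omega)=\norm f_\B=\rho$. Partition $\Omega$ into finitely many nonempty Borel sets $\Omega_j$ on which $a$ has small oscillation, and pick $w_j\in\Omega_j$. The sums $\sum_ja(w_j)\otimes M\mu(\Omega_j)$ belong to $C_\rho$, and they converge to $\Sa f$ as the oscillation tends to zero. Hence $\Sa f\in C_\rho$.

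\textbf{Minimization.}
On $(D\times\U)^\kappa$, consider the lower semicontinuous function
\[
 F\big((a_k,u_k)_k\big)=L\Big(\sum_ka_k\otimes Mu_k\Big)+\lambda\sum_k\norm{u_k}_\U .
\]
By the previous step, $\inf F\le L(\Sa f)+\lambda\norm f_\B$ for every $f\in\B$. In particular, $\inf F$ is finite. Since $L$ is bounded below, each sublevel set of $F$ is a closed subset of some $K_\rho$. So $F$ has a minimizer, and at this minimizer $u_k=0$ whenever $a_k=0$. Choose $w_k$ with $a(w_k)=a_k$ if $a_k\ne0$, and arbitrarily otherwise. The resulting function $f^\dagger$ satisfies $\norm{f^\dagger}_\B\le\sum_k\norm{u_k}_\U$, so its objective value is at most $\min F$. It is therefore a solution, and the last inequality for its norm is an equality.
\end{proof}

\begin{remark}
The theorem of \cite{dhi} first produces $Nd$ terms whose coefficients are multiples of extreme points of the unit ball of $\U$. Terms with the same weight are then merged, and the question posed there concerns the number of merged terms. This is the number we bound. If $\U$ is strictly convex, every vector is a multiple of an extreme point, and Theorem~\ref{thm:rep} bounds the number of extreme terms as well.
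\end{remark}

\subsection{Sharpness}
Our lower bounds use dual certificates, a standard tool for optimization over measures \cite{duval}. Suppose that $\Lambda\in\Lin(\R^N,E)$ satisfies $\norm{\Lambda a(w)}\le1$ on $\Omega$. If $f=A\mu$ and $|\mu|_\U(\Omega)=\norm f_\B$, then
\begin{equation}\label{eq:weakdual}
 \pair{\Sa f}{\Lambda}=\int_\Omega\pair{d\mu(w)}{\Lambda a(w)}\le\int_\Omega\norm{\Lambda a(w)}\,d|\mu|_\U(w)\le\norm f_\B .
\end{equation}
When $d=\dim E<\infty$, we fix a basis of $E$ and use it to identify $E^*$ with $\R^d$. The \emph{squared loss} with labels $y_n\in\R^d$ is $L(Y)=\frac1N\sum_n|Y_n-y_n|^2$.

\begin{lemma}[Certificates prescribe the solution]\label{lem:cert}
Let $E$ be finite-dimensional and $\Lambda\in\Lin(\R^N,E)$. Assume that $\norm{\Lambda a(w)}\le1$ on $\Omega$, with equality exactly at $w_1,\dots,w_m$. Assume also that the points $\Lambda a(w_k)$ are smooth and that the tensors $a(w_k)\otimes J(\Lambda a(w_k))$ are linearly independent. Then for every $\lambda>0$ there are labels such that every solution of \eqref{eq:problem} with the squared loss has the form
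\begin{equation}\label{eq:certsol}
 f=\sum_{k=1}^m\phi(\cdot,w_k)u_k,\qquad Mu_k=J(\Lambda a(w_k)).
\end{equation}
\end{lemma}

\begin{proof}
Put $Y^\dagger=\sum_ka(w_k)\otimes J(\Lambda a(w_k))$, so that $\pair{Y^\dagger}{\Lambda}=m$. Choose $y\in(\R^d)^N$ with $\frac2N(y-Y^\dagger)\cdot Y=\lambda\pair Y\Lambda$ for all $Y$. Expanding the square gives
\[
 L(\Sa f)+\lambda\norm f_\B=L(Y^\dagger)+\lambda m+\frac1N|\Sa f-Y^\dagger|^2+\lambda\big(\norm f_\B-\pair{\Sa f}\Lambda\big).
\]
The last two terms are nonnegative. They vanish for the function \eqref{eq:certsol} if the $u_k$ are chosen with norm one. Hence they vanish for every solution $f$.

Equality in \eqref{eq:weakdual} now shows that a measure of minimal variation representing $f$ has the form $\sum_k\delta_{w_k}u_k$, with $\pair{u_k}{\Lambda a(w_k)}=\norm{u_k}_\U$. By smoothness, $Mu_k=\norm{u_k}_\U\,J(\Lambda a(w_k))$. Since $\Sa f=Y^\dagger$, linear independence gives $\norm{u_k}_\U=1$.
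\end{proof}

The next observation rules out shorter representations of a solution, even ones of larger total variation.

\begin{lemma}[Width of a ReLU network]\label{lem:kinks}
Let $f(x)=\sum_{k=1}^m(\omega_k\cdot x+b_k)_+u_k$ on $X\subseteq\R^{d_x}$, with all $u_k\ne0$. Suppose that the sets $\{x\mid\omega_k\cdot x+b_k=0\}$ are $m$ distinct hyperplanes that meet the interior of $X$. Then $f$ is not a sum of fewer than $m$ ReLU neurons on $X$.
\end{lemma}

\begin{proof}
Each of the $m$ hyperplanes has a nonempty relatively open subset, inside the interior of $X$, on which $f$ is not differentiable. In any other representation, this subset is covered by the hyperplanes of the neurons. One of these finitely many hyperplanes must then be the given one.
\end{proof}

\begin{theorem}[The width number is optimal]\label{thm:sharp}
Let $N\ge1$ and $\lambda>0$, and let $E\subseteq\U_*$ be any finite-dimensional measurement space. There are a neural vv-RKBS with ReLU activation on $X=[-1,1]^N$ and $N$ labelled samples such that, for the squared loss, every solution of \eqref{eq:problem} has width exactly $\kappa_N(E)$.

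If $E$ is infinite-dimensional, then for every integer $m\le\kappa_N(E)$ there are such a space and an admissible loss for which every solution has width at least $m$.
\end{theorem}

\begin{proof}
Let $E$ be finite-dimensional and $m=\kappa_N(E)$. Choose $\Lambda$ and $a_1,\dots,a_m$ such that the $\Lambda a_k$ are smooth unit vectors and the tensors $a_k\otimes J(\Lambda a_k)$ are independent. No two $a_k$ are parallel. Replacing $a_k$ by $-a_k$ leaves its tensor unchanged, so we may assume that some linear functional is positive on all $a_k$. Let $G$ be an invertible matrix whose rows are close to this functional. After replacing $a_k$ by $Ga_k$ and $\Lambda$ by $\Lambda G^{-1}$, all coordinates of all $a_k$ are positive.

Take $x_n=e_n$, $\Omega=\R^N\times\R$ and $w_k=(a_k,0)$. For $w=(\omega,b)$, define
\[
 \beta(w)=\frac{\exp(-\dist(w,\{w_1,\dots,w_m\}))}{\max\{1,\norm{\Lambda(\omega+b\mathbf 1)_+}\}},\qquad\phi(x,w)=(\omega\cdot x+b)_+\,\beta(w),
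\]
where $\mathbf1=(1,\dots,1)$ and the positive part is taken coordinatewise. Then $\beta$ is positive and continuous, and $\phi\in C_0(X\times\Omega)$. We have $a(w)=\beta(w)(\omega+b\mathbf1)_+$. Thus $a(w_k)=a_k$, and $\norm{\Lambda a(w)}<1$ at all other points. The hyperplanes $a_k^\perp$ are distinct and pass through the origin. Lemmas~\ref{lem:cert} and~\ref{lem:kinks} give the first claim.

For the second, apply the first to a finite-dimensional $E_0\subseteq E$ with $\kappa_N(E_0)\ge m$. The squared loss of the restrictions to $E_0$ is admissible for $E$.
\end{proof}

\section{\texorpdfstring{$\R^d$}{Rd}-valued networks, neural operators, and hypernetworks}\label{sec:nets}
We now apply the results of Section~\ref{sec:rep} to specific architectures.

\subsection{\texorpdfstring{$\R^d$}{Rd}-valued neural networks}
Let $\U$ be $\R^d$ with any norm, and take $E=\U_*$. Passing to adjoints shows that $\Iso(E)$ and $\Iso(\U)$ have the same dimension. So for $N\ge d$, the optimal width is $Nd-\dim\Iso(\U)$.

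The weight $\beta$ in Theorem~\ref{thm:sharp} was built for the purpose, and one could hope that the normalization used in practice behaves better. Weight decay corresponds to
\begin{equation}\label{eq:standard}
 \U=E=\ell_2^d,\qquad\Omega=\{(\omega,b)\in\R^{d_x}\times\R\mid|\omega|^2+b^2=1\},\qquad\phi(x,(\omega,b))=(\omega\cdot x+b)_+ ,
\end{equation}
see \cite{shenouda}. Only the data can be chosen here, and the bound is still attained.

\begin{theorem}[Exact width for ReLU networks with weight decay]\label{thm:relu}
In the setting \eqref{eq:standard}, problem \eqref{eq:problem} has a solution of width at most $h(N,d)$ for every admissible loss. Conversely, let $N,d\ge1$, $d_x\ge\min\{N,d\}$ and $\lambda>0$. There are a closed ball $X\subseteq\R^{d_x}$ and $N$ labelled samples such that, for the squared loss, the solution is unique and has width exactly $h(N,d)$.
\end{theorem}

\begin{proof}
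The upper bound follows from Theorems~\ref{thm:rep} and~\ref{thm:values}. For the converse, put $r=\min\{N,d\}$, and take $\xi_n$, $z_n$, $g$ and the $m=h(N,d)$ points $w_k$ from Theorem~\ref{thm:construction}. Regard $\R^{r+1}$ and $\R^r$ as subspaces of $\R^{d_x+1}$ and $\R^d$. The value $g(w)$ depends only on the orthogonal projection of $w$ onto $\R^{r+1}$. So $|g|\le1$ on $\Omega$, still with equality only at the $w_k$.

The unit vectors $v$ with $\xi_n\cdot v>0$ for all $n$ form a nonempty open subset of the sphere. Choose one that differs from all $\pm w_k$, and rotate so that it becomes the last coordinate vector. Then $\xi_n=c_n(x_n,1)$ with $c_n>0$ and $x_n\in\R^{d_x}$. These $x_n$ are our samples. With $\Lambda e_n=c_nz_n$, we have $\Lambda a(w)=g(w)$ and $J(\Lambda a(w_k))=g(w_k)$. The tensors $a(w_k)\otimes g(w_k)$ are independent, since they arise from those in Theorem~\ref{thm:construction} by dividing the $n$th entry by $c_n$.

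Write $w_k=(\omega_k,b_k)$. By the choice of $v$, we have $\omega_k\ne0$. No two $w_k$ are antipodal, so they define distinct hyperplanes. Let $X$ be a ball that contains the samples and whose interior meets all these hyperplanes. Since $M$ is the identity, Lemma~\ref{lem:cert} gives labels for which the only solution is $\sum_k\phi(\cdot,w_k)g(w_k)$. By Lemma~\ref{lem:kinks}, its width is $m$.
\end{proof}

\begin{remark}[Training in parameter space]
Consider networks with $K$ neurons, unconstrained weights $w_k=(\omega_k,b_k)$, and penalty $\frac\lambda2\sum_k(|w_k|^2+|u_k|^2)$. The penalty is at least $\lambda\sum_k|w_k||u_k|\ge\lambda\norm f_\B$, and rescaling the neurons turns the first inequality into an equality. So for $K\ge h(N,d)$, the optimal value equals that of \eqref{eq:problem}. For the data in Theorem~\ref{thm:relu} and any $K<h(N,d)$, the optimal value is attained and is strictly larger. For instance, when $d\ge N$, global optimality can require $N(N+1)/2$ neurons.
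\end{remark}

\subsection{Neural operators with fully observed outputs}
Let $E=\U_*$, so that the loss sees the whole output functions. For an infinite-dimensional Hilbert space $\U$, Theorem~\ref{thm:rep} gives $N(N+1)/2$ neurons. For other output spaces, the restriction to finitely many measurements in \cite{dhi} may or may not be removable. We settle this for the reflexive Lebesgue spaces.

\begin{theorem}[Outputs in $L^p$]\label{thm:Lp}
Let $1<p<\infty$, $q=p/(p-1)$, $\U=L^p(0,2\pi)$ and $E=L^q(0,2\pi)$.
\begin{enumerate}
\item If $q$ is an even integer, then \eqref{eq:problem} always has a solution of width at most $\binom{N+q-1}q$, and this bound is optimal.
\item Otherwise, there is a problem \eqref{eq:problem} with $N=2$ whose unique solution has infinite width. One can take $X=[-2,2]$, with $\Omega$ and $\phi$ as in \eqref{eq:standard}.
\end{enumerate}
\end{theorem}

\begin{proof}
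Part (1) follows from Theorems~\ref{thm:lq}, \ref{thm:rep} and~\ref{thm:sharp}, together with $\kappa_1(E)=1$.

For (2), parametrize $\Omega$ by an angle, so that $\phi(x,\theta)=(x\sin\theta+\cos\theta)_+$. Take $x_1=1$, $x_2=-1$ and $I=[-\pi/4,\pi/4]$. Let $z_\theta=c\cos(\cdot-\theta)$, where $c>0$ is chosen so that $\norm{z_\theta}_q=1$. The unique norming functional of $z_\theta$ is $u_\theta=\sgn(z_\theta)|z_\theta|^{q-1}$. Define
\[
 \Lambda(s,t)=\tfrac{s+t}2\,z_0+\tfrac{s-t}2\,z_{\pi/2},\qquad\text{so that}\qquad\norm{\Lambda(s,t)}_q^2=\tfrac{s^2+t^2}2 .
\]
Then $\Lambda a(\theta)=z_\theta$ for $\theta\in I$, and $\norm{\Lambda a(\theta)}_q<1$ on the rest of the circle. Put $f^\dagger=\int_I\phi(\cdot,\theta)u_\theta\,d\theta$. Let $L$ be zero at $\Sa f^\dagger$ and infinite elsewhere, so that \eqref{eq:problem} is minimum norm interpolation. We have $\norm{f^\dagger}_\B\le\pi/2=\pair{\Sa f^\dagger}\Lambda$. By \eqref{eq:weakdual}, $f^\dagger$ is a solution.

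Let $f=A\mu$ be any solution, with $\nu=|\mu|_\U$ of total mass $\pi/2$. Since $L^p$ is reflexive, $\mu$ has a Bochner density with respect to $\nu$, of norm one almost everywhere. Equality in \eqref{eq:weakdual} shows that $\nu$ is carried by $I$ and that this density is $u_\theta$. Now apply the bounded linear map $(Y_1,Y_2)\mapsto Y_1\,\Lambda e_1+Y_2\,\Lambda e_2\in L^1$, with pointwise products, to the identity $\Sa f=\Sa f^\dagger$. This gives
\begin{equation}\label{eq:cosine}
 \int_I|\cos(\cdot-\theta)|^q\,d\nu(\theta)=\int_I|\cos(\cdot-\theta)|^q\,d\theta .
\end{equation}
For $k\in\mathbb Z$, we have the classical formula
\[
 \frac1{2\pi}\int_0^{2\pi}|\cos s|^qe^{-2iks}\,ds=\frac{\Gamma(q+1)}{2^q\,\Gamma(1+\frac q2+k)\,\Gamma(1+\frac q2-k)} .
\]
The right-hand side is nonzero because $q/2$ is not an integer. By \eqref{eq:cosine}, each function $e^{2ik\theta}$ has the same integral against $\nu$ as against Lebesgue measure on $I$. These functions span a dense subspace of the continuous functions on $I$, since $I$ has length less than $\pi$. So the two measures agree, and $f=f^\dagger$.

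Finally, $\pair{u_\theta}{z_0}=\cos\theta$. For $1<x<2$, this gives
\[
 \frac d{dx}\pair{f^\dagger(x)}{z_0}=\int_{-\arctan(1/x)}^{\pi/4}\sin\theta\cos\theta\,d\theta=\frac14-\frac1{2(1+x^2)} .
\]
Hence $f^\dagger$ is not piecewise affine, and its width is infinite.
\end{proof}

\begin{remark}
Even exponents play the same exceptional role for isometric embeddings into $\ell_q^m$ \cite{lyubich}, and the uniqueness argument above is the classical injectivity of the $q$-cosine transform. Part (2) is related to the existence of tensors that do not attain their projective norm, see \cite{dantas} and, for reflexive spaces, \cite{han}.
\end{remark}

\subsection{DeepONets and hypernetworks}
The weight-space formulation of hypernetworks in \cite[Section~5.2]{dhi} minimizes a loss plus $\lambda$ times the total variation over $\M(\Omega;\M(\Theta;\V))$. A measure $\sum_k\delta_{w_k}\delta_{\theta_k}v_k$ represents the DeepONet
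\begin{equation}\label{eq:deeponet}
 f(z)(x)=\sum_k\phi(z,w_k)\psi(x,\theta_k)v_k .
\end{equation}
Suppose that $s=\dim\V$ is finite, and that the values $f(z_n)(x_j)$ are observed for $N$ inputs and $P$ locations. For convex, coercive and lower semicontinuous losses, \cite{dhi} provides an optimal measure of this form with $NPs$ terms.

\begin{corollary}[Hypernetwork width]
In this setting, some optimal measure has at most $\kappa_{NP}(\V^*)$ terms. This number is $NPs-\dim\Iso(\V)$ if $NP\ge s$, and it is $h(NP,s)$ if $\V$ is Euclidean.
\end{corollary}

\begin{proof}
Take the solution from \cite{dhi} and merge repeated pairs $(w_k,\theta_k)$, so that its total variation is $\sum_k\norm{v_k}_\V$. By \eqref{eq:deeponet}, its observed values are $\sum_ka_k\otimes v_k$ with $a_k=(\phi(z_n,w_k)\psi(x_j,\theta_k))_{n,j}\in\R^{NP}$. Theorem~\ref{thm:prune} prunes this sum without changing the loss or increasing the total variation. The values of $\kappa_{NP}$ come from Theorem~\ref{thm:values}.
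\end{proof}

\section{Conclusion}
The best width bound valid for all integral vv-RKBSs with measurement space $E$ is $\kappa_N(E)$. When there are at least as many samples as measurements, it falls short of $Nd$ by exactly the dimension of the isometry group. In that range, the bound $Nd$ is optimal precisely when this group is finite. The largest saving occurs for Hilbert norms, and even then the count exceeds $N$ as soon as $N,d\ge2$. Ordinary ReLU networks with weight decay attain this count. The same invariant governs fully observed outputs in infinite dimensions, where finite-width solutions can fail to exist.

\section{Future work}
Our lower bounds concern the worst case over the data, and the input dimension in Theorem~\ref{thm:relu} is at least $\min\{N,d\}$. We have not determined the width for random data, or for inputs of smaller dimension. Any general $N$-term theorem must restrict the kernel or the data, or use a regularizer that is not a total variation norm.

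A second problem is to describe the infinite-dimensional spaces with finite width numbers. The argument for Theorem~\ref{thm:lq}(2) shows that $\kappa_N(E)$ is finite whenever an even power of the norm is a homogeneous polynomial. We do not have a characterization.

\appendix
\section{Notation}\label{app:notation}
\begin{center}
\begin{tabular}{|c|p{11cm}|}
\hline
\textbf{Notation}&\textbf{Meaning}\\ \hline\hline
$\U$, $\U_*$ & The output space and its predual.\\ \hline
$\B$, $\phi$, $\Omega$ & The integral vv-RKBS, its feature function and its weight space.\\ \hline
$E$, $M$ & The measurement space in $\U_*$ and the restriction map $\U\to E^*$.\\ \hline
$\Sa f$ & The measured outputs $(Mf(x_n))_{n=1}^N$.\\ \hline
$a(w)$ & The feature vector $(\phi(x_n,w))_{n=1}^N$.\\ \hline
$J(z)$ & The derivative of the norm at a smooth point $z$.\\ \hline
$V(\Lambda)$, $\kappa_N(E)$ & The span of the tensors $a\otimes J(\Lambda a)$ and its maximal dimension.\\ \hline
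$\Iso(E)$ & The group of linear isometries of $E$.\\ \hline
$h(N,d)$ & The number $Nr-r(r-1)/2$, where $r=\min\{N,d\}$.\\ \hline
\end{tabular}
\end{center}

\section{Additional proofs and theorems}\label{app:proofs}
The first result is a form of the classical description of the Lie algebra of a normed space \cite{rosenthal}. We include a proof because only smooth points are tested.

\begin{lemma}\label{lem:lie}
Let $E$ be finite-dimensional and $T\in\Lin(E,E)$. Then $e^{tT}\in\Iso(E)$ for all $t\in\R$ if and only if $\pair{J(z)}{Tz}=0$ for all smooth $z$.
\end{lemma}

\begin{proof}
For necessity, differentiate $\norm{e^{tT}z}$ at $t=0$. For sufficiency, Fubini's theorem shows that, for almost every $z$, the point $e^{tT}z$ is smooth for almost every $t$. For such $z$, the locally Lipschitz function $t\mapsto\norm{e^{tT}z}$ has derivative $\pair{J(e^{tT}z)}{Te^{tT}z}=0$ almost everywhere, so it is constant. By density, the same holds for every $z$.
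\end{proof}

\begin{theorem}[A ReLU certificate with the maximal number of contact points]\label{thm:construction}
Let $1\le r\le N$ and $m=Nr-r(r-1)/2$. There are $\xi_1,\dots,\xi_N\in\R^{r+1}$ and $z_1,\dots,z_N\in\R^r$ such that $g(w)=\sum_n(\xi_n\cdot w)_+z_n$ has the following properties.
\begin{enumerate}
\item On the unit sphere, $|g|\le1$, with equality at exactly $m$ points $w_1,\dots,w_m$. No two of them are antipodal.
\item The $m$ tensors $((\xi_n\cdot w_k)_+)_{n=1}^N\otimes g(w_k)$ are linearly independent.
\item Some vector has a positive inner product with every $\xi_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $R\subseteq\{1,\dots,N\}$, write $A_R=\sum_{n\in R}z_n\xi_n^T$. Then $g(w)=A_Rw$ for $R=\{n\mid\xi_n\cdot w>0\}$. We arrange that every $A_R$ has operator norm at most one, with equality for exactly $m$ sets $R$.

\textbf{The first $r$ vectors.}
Write $\R^{r+1}=\R^r\oplus\R e$, with $e$ a unit vector orthogonal to $\R^r$. Put $\eta=1/(r+2)$ and $\zeta=1/(r+1)$, so that $\zeta-\eta=\eta\zeta$ and $(1+\zeta)(1-\eta)=1$. Choose two bases $\xi_1,\dots,\xi_r$ and $z_1,\dots,z_r$ of $\R^r$, consisting of unit vectors, with
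\[
 \xi_i\cdot\xi_j=-\eta,\qquad z_i\cdot z_j=\zeta\qquad(i\ne j).
\]
This is possible because both Gram matrices are positive definite. Let $I\subseteq\{1,\dots,r\}$ have $s\ge1$ elements. The nonzero eigenvalues of $A_IA_I^T$ are the eigenvalues of the product of the two $s\times s$ Gram matrices, namely
\[
 (1+\zeta(s-1))(1-\eta(s-1))=1-\eta\zeta(s-1)(s-2)\qquad\text{and}\qquad(1-\zeta)(1+\eta)=1-2\eta\zeta .
\]
The first occurs once and the second $s-1$ times. Thus $\norm{A_I}<1$ unless $|I|\in\{1,2\}$. In these two cases, $1$ is a simple largest singular value. Its right and left singular vectors $w_I$ and $u_I$ are the normalizations of $\sum_{i\in I}\xi_i$ and $\sum_{i\in I}z_i$.

\textbf{A perturbation with two parameters.}
Let $\xi_0,z_0\in\R^r$ satisfy $\xi_0\cdot\xi_i=z_0\cdot z_i=1$ for $1\le i\le r$. Put $A_I(\alpha,t)=A_I+z_0(\alpha\xi_0+te)^T$, and let $H_s(\alpha,\tau)$ be the largest eigenvalue of
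\[
 A_I(\alpha,0)A_I(\alpha,0)^T+\tau z_0z_0^T .
\]
It depends on $I$ only through $s=|I|$, because permutations of the two bases are induced by orthogonal maps fixing $\xi_0$ and $z_0$, respectively. Since $A_I(\alpha,0)e=0$, we have $\norm{A_I(\alpha,t)}^2=H_s(\alpha,t^2)$.

For $s\in\{1,2\}$, the eigenvalue is simple at the origin, so $H_s$ is analytic nearby. Its linear part is $2\alpha(z_0\cdot u_I)(\xi_0\cdot w_I)+\tau(z_0\cdot u_I)^2$. For $s=1$, both inner products equal $1$. For $s=2$, we have $z_0\cdot u_I=\sqrt{2(1-\eta)}$ and $\xi_0\cdot w_I=\sqrt{2/(1-\eta)}$. Therefore
\begin{equation}
\begin{aligned}
 H_1(\alpha,\tau)&=1+2\alpha+\tau+O(\alpha^2+\tau^2),\\
 H_2(\alpha,\tau)&=1+4\alpha+2(1-\eta)\tau+O(\alpha^2+\tau^2).
\end{aligned}
\end{equation}
If $r=1$, the case $s=2$ does not occur and is ignored. By the implicit function theorem, there is an analytic function $\gamma(\tau)=\tau/2+O(\tau^2)$ with $H_1(-\gamma(\tau),\tau)=1$. Along this curve, $H_2(-\gamma(\tau),\tau)=1-2\eta\tau+O(\tau^2)$. Both $H_1$ and $H_2$ are strictly increasing in $\alpha$ near the origin.

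Put $\chi(t)=\gamma(t^2)$. We conclude that, for all sufficiently small $(\alpha,t)$ with $\alpha\le-\chi(t)$ and all $I\subseteq\{1,\dots,r\}$, we have $\norm{A_I(\alpha,t)}\le1$. Equality holds exactly when
\begin{equation}\label{eq:equality}
 |I|=1\text{ and }\alpha=-\chi(t),\qquad\text{or}\qquad|I|=2\text{ and }\alpha=t=0 .
\end{equation}
Moreover, $\chi(0)=0$ and $\chi''(0)=1$, so $\chi$ is strictly convex near $0$.

\textbf{The remaining vectors.}
For a small $\delta>0$ and $1\le l\le N-r$, define
\[
 z_{r+l}=z_0,\qquad\xi_{r+l}=-\big(\chi(l\delta)-\chi((l-1)\delta)\big)\xi_0+\delta e .
\]
Property (3) holds with the vector $e+\eps\xi_0$, for $\eps>0$ small enough.

Let $R\subseteq\{1,\dots,N\}$ have $l$ elements larger than $r$, and let $I=R\cap\{1,\dots,r\}$. Then $A_R=A_I(\alpha,l\delta)$, where $-\alpha$ is a sum of $l$ distinct increments $\chi(j\delta)-\chi((j-1)\delta)$. These increments increase strictly with $j$. So $\alpha\le-\chi(l\delta)$, with equality exactly when the first $l$ increments are used. By \eqref{eq:equality}, for small $\delta$ we have $\norm{A_R}\le1$ for all $R$. Equality holds exactly for the sets
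\[
 R_{i,l}=\{i\}\cup\{r+1,\dots,r+l\}\quad(1\le i\le r,\ 0\le l\le N-r)\qquad\text{and}\qquad\{i,j\}\quad(1\le i<j\le r).
\]
Call this family $\mathcal R$. It has $r(N-r+1)+r(r-1)/2=m$ members.

For $R\in\mathcal R$ and small $\delta$, the singular value $1$ of $A_R$ is simple. Choose its singular vectors $w_R$ and $u_R=A_Rw_R$ so that they tend to $w_I$ and $u_I$ as $\delta\to0$. The following conditions are open and hold in the limit, so we can fix $\delta$ such that they all hold:
\begin{itemize}
\item $z_n\cdot u_R>0$ and $\xi_0\cdot w_R>0$ for all $n$ and all $R\in\mathcal R$;
\item for each $l$, the vectors $u_{R_{1,l}},\dots,u_{R_{r,l}}$ are linearly independent.
\end{itemize}

\textbf{The contact points.}
Let $R\in\mathcal R$, let $1\le n\le N$, and put $c=z_n\cdot u_R>0$. Recall that $A_R^Tu_R=w_R$ and $\xi_n\neq0$. If $n\notin R$, then
\[
 1\ge|A_{R\cup\{n\}}^Tu_R|^2=|w_R+c\xi_n|^2=1+2c\,\xi_n\cdot w_R+c^2|\xi_n|^2,
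\]
so $\xi_n\cdot w_R<0$. If $n\in R$, the same computation for $R\setminus\{n\}$ gives $\xi_n\cdot w_R>0$. Hence $R$ is exactly the set of indices active at $w_R$. It follows that $g(w_R)=u_R$ and that the points $w_R$ are distinct. No two are antipodal, since $\xi_0\cdot w_R>0$.

Conversely, let $w$ be a unit vector with active set $R$. Then $|g(w)|=|A_Rw|\le1$. Equality forces $R\in\mathcal R$ and $w=\pm w_R$. The active set of $-w_R$ is the complement of $R$, so $w=w_R$. This proves (1).

\textbf{Linear independence.}
Consider a linear relation among the tensors in (2), with coefficients $c_R$. Its $n$th entry reads
\begin{equation}\label{eq:rows}
 \sum_{R\in\mathcal R,\ R\ni n}c_R\,(\xi_n\cdot w_R)\,u_R=0,
\end{equation}
and all factors $\xi_n\cdot w_R$ here are positive. Use \eqref{eq:rows} with $n=r+l$ for $l=N-r,\dots,1$ in turn. At each step, only the sets $R_{1,l},\dots,R_{r,l}$ remain in the sum. Their vectors $u_R$ are independent, so their coefficients vanish. This leaves the sets $\{i\}$ and $\{i,j\}$ with $i,j\le r$. For $n=i\le r$, equation \eqref{eq:rows} is now a relation among $z_i$ and the vectors $z_i+z_j$ with $j\le r$, $j\ne i$. These are independent, so all $c_R$ vanish. This proves (2).
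\end{proof}

\end{document}
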